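\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{quest*}{Question}

\begin{document}

\title[Triple Points and the Cohomology of \(N_C(-2)\)]
{\boldmath Triple Points and the Cohomology of \(N_C(-2)\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson computed \(h^0(N_C(-2))\) for a general Brill--Noether curve
\(C \subset \pp^3\) in every characteristic.

We give a short proof of this theorem. We degenerate \(C\) to a union of
rational curves of degree at most \(4\) which meet three at a time.
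The normal sheaf of such a union is the direct sum of the normal bundles
of its components, so its cohomology can be read off at once.
\end{abstract}

\maketitle

\section{Introduction}

Let \(C \subset \pp^3\) be a smooth curve of degree \(d\) and genus \(g\) over an
algebraically closed field \(k\). Sections of \(N_C(-2)\) are the first-order
deformations of \(C\) that fix its intersection with a given transverse quadric.
This bundle has Euler characteristic zero, so one expects it to have no
sections, and is led to ask:

\begin{quest*}
What is \(h^0(N_C(-2))\) when the curve and its embedding are general?
\end{quest*}

The first results are due to Ellingsrud and Hirschowitz \cite{eh} and to
Perrin \cite{perrin}. Larson found all cases of nonvanishing in characteristic
zero \cite{section}, and then answered the question in every characteristic
\cite{larson}. To state the answer, we need some standard terminology.

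\begin{defi}
A \emph{Brill--Noether curve (BN-curve)} is a member of a component of
\(\overline{M}_g(\pp^3, d)\) that dominates \(\overline{M}_g\) and generically
parameterizes nondegenerate maps from smooth curves.
By Brill--Noether theory (see \cite[\S1]{lv}), such a component exists exactly
when \(4d - 3g - 12 \geq 0\); it is then unique, and its general member is a
smooth embedded curve \(C\). For this curve we put \(h(d, g) = h^0(N_C(-2))\).
\end{defi}

Throughout, \(\epsilon = 1\) if \(k\) has characteristic \(2\), and
\(\epsilon = 0\) otherwise.

\begin{thm}[Larson \cite{larson}] \label{thm:main}
Let \(g \geq 0\) and \(4d - 3g - 12 \geq 0\). Then
\begin{equation} \label{value}
h(d, g) = \begin{cases}
0 & \text{if \(d + g\) is odd,} \\
\epsilon & \text{if \(d + g\) is even,}
\end{cases}
\end{equation}
unless \((d, g)\) is one of six pairs, for which the values are:
\[\begin{array}{c|cccccc}
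(d, g) & (4, 1) & (5, 2) & (6, 2) & (6, 4) & (7, 5) & (8, 6) \\ \hline
h(d, g) & 2 & 2 & 1 & 5 & 3 & 1
\end{array}\]
\end{thm}

The main difficulty is the upper bound. In \cite{section, larson} it is proved by
degeneration to nodal curves. At a node, the normal bundles of the two branches
are modified and then glued \cite{hh}, and both operations have to be controlled.
An induction of this kind leaves sixteen base cases, which are settled by
further degenerations, curves on special surfaces, and liaison.

Our proof avoids this by passing a third branch through every node.
Where three branches meet with independent tangent directions, there is neither
modification nor gluing: the normal sheaf is the direct sum of the normal
bundles of the branches (Lemma~\ref{lm:split}).
For all but seven pairs \((d, g)\), we write down a limit of BN-curves having only
such triple points. Its components are lines and twisted cubics, together with
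one rational quartic when \(d + g\) is even. Lines and twisted cubics contribute
\(0\), and the quartic contributes \(\epsilon\). This is the right-hand side of
\eqref{value}.

Several ingredients come from earlier work.
The alternating form behind the lower bound in characteristic \(2\) was
discovered by Larson \cite[\S2]{larson}; we only replace the argument by Frobenius
pullback and the Cartier operator with a residue formula.
The surfaces behind the six exceptions are also known \cite{section, larson}.
Building curves by attaching secant lines and rational normal curves is a
standard technique \cite{sernesi, hh, section}, and we recognize BN-curves by the
vanishing of \(H^1(T_{\pp^3}|_C)\), as in \cite[\S2]{clv}.
Our pair of twisted cubics through five points plays the role of
the \(5\)-secant canonical curve of \cite{section}.
Finally, Lemma~\ref{lm:split} is an elementary local computation which may well
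be known; what we contribute is its use to prove Theorem~\ref{thm:main}.
The only results we assume are Brill--Noether theory as recalled above and
textbook facts about curves and their deformations.

Sections~\ref{sec:parity} and~\ref{sec:six} prove the lower bounds.
Section~\ref{sec:triple} studies curves with triple points.
The upper bounds are proved in Section~\ref{sec:main} for all but seven pairs,
and in Section~\ref{sec:seven} for those seven.

\subsection*{Notation}
For a reduced curve \(X \subset \pp^3\), we write \(N_X = \sHom(\ii_X, \oo_X)\) and
\(h(X) = h^0(N_X(-2))\). Genus means arithmetic genus.
If \(X\) is smooth or nodal, with dualizing sheaf \(K_X\), then \(N_X\) is a bundle
of rank \(2\) with determinant \(K_X(4)\), and so
\begin{equation} \label{dual}
N_X(-2) \simeq N_X^\vee(2) \otimes K_X.
\end{equation}

\section{Parity in Characteristic \(2\)} \label{sec:parity}

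The following proposition gives the lower bound in \eqref{value}.

\begin{prop}[{cf.\ \cite[\S2]{larson}}] \label{prop:parity}
In characteristic \(2\), every smooth connected curve \(C \subset \pp^3\) of degree
\(d\) and genus \(g\) satisfies \(h(C) \equiv d + g - 1\) mod \(2\).
\end{prop}
\begin{proof}
Choose affine coordinates \(x, y, z\) so that the plane at infinity meets \(C\)
transversely, in a divisor \(D\). Then \(dx, dy, dz\) are sections of \(K_C(2D)\) with
no common zero. After a general linear change of coordinates, the sections
\(dx\) and \(dy\) are nonzero and have no common zero.
By transversality, the vector fields \(\partial_x, \partial_y, \partial_z\) generate
\(N_C(-D)\), subject to the relation
\(dx \, \partial_x + dy \, \partial_y + dz \, \partial_z = 0\).
We therefore have an exact sequence
\[0 \to \oo_C(-D) \xrightarrow{\ \partial_z\ } N_C(-2D) \to K_C(D) \to 0,\]
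whose second map is
\(a \partial_x + b \partial_y + c \partial_z \mapsto a \, dy - b \, dx\).

A section \(w \in H^0(K_C(D))\) lifts to \(-(w/dx) \, \partial_y\) away from the
zeros of \(dx\), and to \((w/dy) \, \partial_x\) away from the zeros of \(dy\).
These lifts differ by \(\frac{w \, dz}{dx \, dy} \, \partial_z\).
By Serre duality, \(H^0(N_C(-2))\) is thus the kernel of the bilinear form
\[\delta(w, w') = \sum_{p \,:\, dx(p) = 0} \Res_p \frac{w \, w' \, dz}{dx \, dy}\]
on \(H^0(K_C(D))\), a space of dimension \(d + g - 1\).

Since \(dy \neq 0\) and the characteristic is \(2\), we can write
\(x = u^2 + v^2 y\) with \(u, v \in k(C)\). Then \(dx = v^2 \, dy\). Putting
\(f = vw/dx \in k(C)\), we get
\[\frac{w^2 \, dz}{dx \, dy} = f^2 \, dz = d(f^2 z).\]
Exact differentials have no residues, so \(\delta\) is alternating, and its rank is even.
\end{proof}

\section{Lower Bounds in the Six Exceptional Cases} \label{sec:six}

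Let \(C\) be a smooth connected nondegenerate curve whose degree and genus are one
of the six exceptional pairs. No surface of degree at most \(3\) is singular along \(C\).
Indeed, such a surface would contain every chord and tangent line of \(C\), so
projection from a point outside it would embed \(C\) in the plane; but
\(g \neq \binom{d-1}{2}\). Hence \(F \mapsto dF\) is an injection
\[H^0(\ii_C(m)) \hookrightarrow H^0(N_C^\vee(m)) \qquad \text{for } m \leq 3.\]
We use it to produce sections of the right-hand side of \eqref{dual}.

\subsection{\boldmath \((d, g) \in \{(4, 1), (5, 2)\}\)}
By Riemann--Roch, \(C\) lies on at least two independent quadrics in the first
case, and on at least one in the second. Multiplying their differentials by
sections of \(K_C\) gives \(h(C) \geq 2\) in both cases.

\subsection{\boldmath \((d, g) \in \{(6, 4), (7, 5), (8, 6)\}\)}
Here \(\chi(\oo_C(1)) = 3\), so \(K_C(-1)\) has a nonzero section.
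Multiplying it by differentials of cubics gives
\[h(C) \geq h^0(\ii_C(3)) \geq 20 - (3d + 1 - g),\]
and the right-hand side is \(5\), \(3\), and \(1\) respectively.

\subsection{\boldmath \((d, g) = (6, 2)\)}
Let \(s, t\) be a basis of \(H^0(K_C)\). The linear forms make up a hyperplane in
\(H^0(\oo_C(1))\), and \(h^0(K_C^\vee(1)) = 3\). So there is a nonzero
\(u \in H^0(K_C^\vee(1))\) for which \(us\) and \(ut\) are restrictions of linear forms
\(\ell_1\) and \(\ell_2\). The cubics in the ideal \((\ell_1, \ell_2)^2\) form a space
of dimension \(10\), and their restrictions lie in
\(u^2 \cdot H^0(K_C^{\otimes 2}(1))\), which has dimension \(9\).
Some nonzero such cubic \(F\) therefore vanishes on \(C\).
Its partial derivatives lie in \((\ell_1, \ell_2)\), so they are divisible by \(u\) on
\(C\). Thus \(dF/u\) is a nonzero section of \(N_C^\vee(2) \otimes K_C\), and
\(h(C) \geq 1\).

\section{Degeneration to Curves with Triple Points} \label{sec:triple}

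\begin{defi}
A \emph{configuration} is a connected reduced curve \(X \subset \pp^3\) with smooth
irreducible components, such that the components through any point have linearly
independent tangent directions there.
\end{defi}

In suitable formal coordinates, a singular point of a configuration is a union of
two coordinate axes (a \emph{node}) or of all three (a \emph{triple point}).

\subsection{The Normal Sheaf}
Let \(\nu \colon Z \to X\) be the partial normalization that separates the branches
at the triple points and keeps the nodes. Then \(Z \to \pp^3\) is locally on \(Z\) an
embedding of a nodal curve, so it has a normal bundle \(N_Z\), of rank \(2\) and
determinant \(K_Z(4)\).

\begin{lm} \label{lm:split}
We have \(N_X \simeq \nu_* N_Z\). In particular, if \(X\) is a configuration without
nodes, with components \(X_i\), then \(h(X) = \sum_i h(X_i)\).
\end{lm}
\begin{proof}
Both sheaves are naturally subsheaves of \(\sHom(\ii_X, \nu_* \oo_Z)\), and they
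agree away from the triple points. We compare their completions at a triple point.
There \(X\) has ideal \(I = (yz, zx, xy)\) and local ring
\[A = k[[x, y, z]]/I = k \oplus A_x \oplus A_y \oplus A_z,
\quad \text{where } A_x = x \, k[[x]], \text{ and so on}.\]
A homomorphism \(I \to A\) is given by the images \((\alpha, \beta, \gamma)\) of the
three generators, subject to \(x \alpha = y \beta = z \gamma\).
These three products lie in \(A_x\), \(A_y\), and \(A_z\) respectively, so they are equal
only when they all vanish. Hence \(\Hom(I, A)\) consists of the triples with
\[\alpha \in A_y \oplus A_z, \qquad \beta \in A_z \oplus A_x, \qquad
\gamma \in A_x \oplus A_y.\]
On the other hand, the normal vector field \(a(x) \partial_y + b(x) \partial_z\) along
the \(x\)-axis gives the triple \((0, \, x b(x), \, x a(x))\).
So the normal bundle of the \(x\)-axis accounts for exactly the two copies of
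\(A_x\), and likewise for the other two axes.
\end{proof}

\subsection{Smoothing}
Write \(T = T_{\pp^3}\). The next two lemmas let us bound \(h(d, g)\) using configurations.

\begin{lm} \label{lm:smooth}
Let \(X\) be a nondegenerate configuration of degree \(d\) and genus \(g\) with
\(H^1(T|_X) = 0\). Then \(h(d, g) \leq h(X)\).
\end{lm}
\begin{proof}
Nodes are smoothable. So are triple points: if an affine twisted cubic with three
distinct points at infinity is scaled down to the origin, its flat limit is a union
of three concurrent noncoplanar lines, since both curves have Hilbert polynomial
\(3m + 1\). A reduced projective curve with smoothable singularities is smoothable as
an abstract curve \cite[\S29]{hartshorne}. So \(X\) is the special fiber of a flat
projective family \(\cX\) over \(k[[\pi]]\) with smooth generic fiber.

The obstructions to extending the inclusion \(X \to \pp^3\) to successive orders in
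\(\pi\) lie in \(H^1(T|_X) = 0\). By Grothendieck's existence theorem it extends to a
morphism \(\cX \to \pp^3_{k[[\pi]]}\), which is a closed embedding because it is one on
the special fiber. The geometric generic fiber \(C\) is smooth, connected, and
nondegenerate, and \(H^1(T|_C) = 0\). By this last vanishing, the map \(C \to \pp^3\)
extends along every deformation of \(C\). Hence \(C\) is a BN-curve, and
\(h(d, g) \leq h(C)\).

Since \(N_X\) need not be locally free, we check \(h(C) \leq h(X)\) directly.
The \(k[[\pi]]\)-module \(M = \Hom(\ii_\cX, \oo_\cX(-2))\) is finitely generated of
rank \(h(C)\). By flatness, \(\pi\) is a nonzerodivisor on \(\oo_\cX\) and
\(\ii_\cX / \pi \ii_\cX = \ii_X\). So \(M / \pi M\) injects into
\[\Hom(\ii_\cX, \oo_X(-2)) = \Hom(\ii_X, \oo_X(-2)) = H^0(N_X(-2)). \qedhere\]
\end{proof}

\begin{lm} \label{lm:attach}
Let \(X\) be a configuration built as follows. Start with a smooth rational curve, or
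with a curve of type \((3, 3)\) on a smooth quadric. Then successively attach lines or
conics meeting the previous curve in one or two points, or twisted cubics meeting it
in five points. Then \(H^1(T|_X) = 0\). Moreover, attaching a component at \(j\) points
raises the genus by \(j - 1\).
\end{lm}
\begin{proof}
On a smooth rational curve \(B\), the bundle \(T|_B\) is a quotient of \(\oo_B(1)^4\), so
its summands have positive degree; in particular \(H^1(T|_B) = 0\).
If \(B\) is a twisted cubic, the bundle
\(T^\vee(1)|_B = \ker(\oo_B^4 \to \oo_B(1))\) has degree \(-3\) and no sections, so
\(T|_B \simeq \oo_{\pp^1}(4)^3\).

On a curve \(Y\) of type \((3, 3)\) we have \(K_Y \simeq \oo_Y(1)\). By the Euler sequence
and Serre duality, \(H^1(T|_Y)\) is dual to the kernel of
\(H^0(\oo_Y)^4 \to H^0(\oo_Y(1))\), which is zero because \(Y\) is connected and
nondegenerate.

Now attach \(B\) to a curve \(X'\) along \(\Gamma\). The tangent directions are
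independent, so the scheme \(X' \cap B\) is reduced, and we have an exact sequence
\[0 \to \oo_B(-\Gamma) \to \oo_{X' \cup B} \to \oo_{X'} \to 0.\]
This gives the genus. By the first paragraph, \(H^1(T|_B(-\Gamma)) = 0\).
Tensoring the sequence with \(T\) thus gives
\(H^1(T|_{X' \cup B}) = H^1(T|_{X'})\).
\end{proof}

\subsection{The Components}

\begin{lm} \label{lm:pieces}
Lines and twisted cubics have \(h = 0\), and smooth conics have \(h = 1\).
A general curve of type \((1, 3)\) on a smooth quadric has \(h = \epsilon\).
\end{lm}
\begin{proof}
Lines and conics are complete intersections, with normal bundles \(\oo(1)^2\) and
\(\oo(1) \oplus \oo(2)\). For \(e \in \{3, 4\}\), let \(R\) be the curve parameterized by
the monomials \(t^a\) with \(a \in \{0, 1, e - 1, e\}\). This is the graph of
\(t \mapsto t^{e-1}\) on the Segre quadric, so it is smooth of type \((1, e - 1)\).
By \eqref{dual},
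\(N_R(-2) \simeq N_R^\vee(1) \otimes \oo_{\pp^1}(e - 2)\).
View \(N_R^\vee(1) \subset \oo_R^4\) as the bundle of linear forms vanishing on the
tangent line. Then the sections of \(N_R(-2)\) are the quadruples of polynomials
\(w_a(t)\) of degree at most \(e - 2\) with
\[\sum_a w_a t^a = \sum_a a \, w_a t^a = 0.\]
Taking coefficients of \(t^m\) splits this into independent systems
\(\sum c_a = \sum a \, c_a = 0\), with one unknown for each exponent \(a\) in the
interval \([m - e + 2, m]\). Such an interval contains at most two exponents, so
there is a nonzero solution only if it contains two that are equal in \(k\).
This happens only for \(e = 4\) and \(m = 3\) in characteristic \(2\), with the exponents
\(1\) and \(3\). So \(h(R) = 0\) if \(e = 3\), and \(h(R) = \epsilon\) if \(e = 4\).
For a general curve of type \((1, 3)\), we conclude by semicontinuity and
Proposition~\ref{prop:parity}.
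\end{proof}

\section{Upper Bounds in All But Seven Cases} \label{sec:main}

In this section we prove the upper bound in \eqref{value} for every pair other than
\((5, 1)\) and the six exceptions.

\subsection{The Construction} \label{sec:construction}
Fix a smooth quadric \(Q\), and a general curve \(R \subset Q\) of type \((1, e - 1)\)
with \(e \in \{3, 4\}\). Thus \(R\) is a smooth nondegenerate rational curve of degree \(e\).
When \(e = 4\), a general line of one ruling meets \(R\) transversely in three points.
Take two general such lines \(L\) and \(L'\), and write
\[Y = R \cup L \cup L', \qquad R \cap L = \{x_1, x_2, x_3\}, \qquad
R \cap L' = \{y_1, y_2, y_3\}.\]
The curve \(Y\) has type \((3, 3)\), degree \(6\), genus \(4\), and six nodes.

We write \(\langle \Gamma \rangle\) for a general line through \(\Gamma\) if \(\Gamma\) is
one point, for the line through \(\Gamma\) if it is two points, and for a general
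twisted cubic through \(\Gamma\) if it is five points. Each occurrence of this symbol
is an independent choice. Let \(p_0, \ldots, p_n, r_1, \ldots, r_4\) be general points
of \(R\), and let
\[P_n = \langle p_0, p_1 \rangle \cup \langle p_1, p_2 \rangle \cup \cdots \cup
\langle p_{n-1}, p_n \rangle\]
be the inscribed path with \(n\) edges, which is empty if \(n = 0\).
Consider the following curves \(X\).
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
 & X & (d, g) & \text{range} \\ \hline
\mathrm{A} & R \cup P_n \cup \langle p_0 \rangle \cup \langle p_n \rangle
 & (n + e + 2, \, n) & n \geq 0 \\
\mathrm{B} & R \cup P_n, \text{ with } p_n = p_0
 & (n + e, \, n) & n = 0 \text{ or } n \geq 3 \\
\mathrm{C} & Y \cup P_n \cup \langle x_1, y_1 \rangle \cup \langle x_2, y_2 \rangle,
 \text{ with } (p_0, p_n) = (x_3, y_3)
 & (n + 8, \, n + 6) & n \geq 1 \\
\mathrm{D} & R \cup P_n \cup \langle p_0, r_1, r_2, r_3, r_4 \rangle
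 \cup \langle p_n, r_1, r_2, r_3, r_4 \rangle
 & (n + 9, \, n + 8) & n \geq 0, \ e = 3 \\
\mathrm{E} & Y \cup P_n \cup \langle p_0, r_1, x_1, x_2, y_3 \rangle
 \cup \langle p_n, r_1, y_1, y_2, x_3 \rangle
 & (n + 12, \, n + 12) & n \geq 0
\end{array}\]
In row~B the path is closed up to a polygon. In row~C we choose the \(p_i\) first, and
let \(L\) and \(L'\) be the trisecants through \(p_0\) and \(p_n\).
We also allow the following two operations, any number of times:
\begin{enumerate}
\item[(i)] Attach two general lines through a new general point of \(R\).
This adds \((2, 0)\) to \((d, g)\).
\item[(ii)] Attach two general twisted cubics through five new general points of \(R\).
This adds \((6, 8)\) to \((d, g)\).
\end{enumerate}

\begin{lm} \label{lm:position}
Every curve \(X\) so obtained is a configuration without nodes, of the stated degree and
genus, and \(H^1(T|_X) = 0\).
\end{lm}
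\begin{proof}
By inspection, each marked point that is used is prescribed to lie on exactly three
components. We check that their tangent directions are independent, and that the
components have no other intersections. Lemma~\ref{lm:attach} then gives the rest.

Consider first the chords of \(R\) that we attach. None of them lies in \(Q\).
This is clear for the edges of \(P_n\), and it holds for \(\langle x_i, y_i \rangle\)
because the only line in \(Q\) through \(x_i\) that meets \(R\) again is \(L\).
So each chord meets \(Q\) transversely, and only at its two endpoints.
In particular, a chord through a node of \(Y\) makes it a triple point.
Since the \(p_i\) are general points of a nondegenerate curve, no four of them are
coplanar, and the plane through three of them is transverse to \(R\) at each.
So nonadjacent edges of \(P_n\) are disjoint, and adjacent edges form a triple point
with \(R\). In row~C, the three lines \(\langle x_i, y_i \rangle\) are pairwise disjoint
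because \(L\) and \(L'\) are skew; this settles \(n = 1\). If \(n \geq 2\), every edge of
\(P_n\) has an endpoint \(p_j\) with \(0 < j < n\). This point is general with respect to
the other endpoint and to the \(x_i\) and \(y_i\), so the edge misses
\(\langle x_1, y_1 \rangle\) and \(\langle x_2, y_2 \rangle\).

Now attach the remaining components one at a time. It suffices to show that each has
a general tangent direction at each of its prescribed points, and meets a given curve
nowhere else. This is clear for a general line through a point.
Each of our sets of five points is in linear general position, since it consists of
three noncollinear points and two further general points of \(R\).
Take the five points to be the coordinate points and \((1 : 1 : 1 : 1)\).
The twisted cubics through them form the irreducible two-dimensional family
\[t \mapsto \left(\frac{1}{t - a_0} : \frac{1}{t - a_1} : \frac{1}{t - a_2} :
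\frac{1}{t - a_3}\right), \qquad a_i \in k \text{ distinct}.\]
The tangent line at \((1 : 1 : 1 : 1)\) passes through \((a_0 : a_1 : a_2 : a_3)\), so it
is general. By symmetry, the same holds at each of the five points.
Finally, a twisted cubic is determined by any six of its points, so the members that
meet a given curve at a sixth point form a family of dimension at most one.
\end{proof}

\subsection{The Bound}
Every component of \(X\) other than \(R\) is a line or a twisted cubic.
Lemmas~\ref{lm:smooth}, \ref{lm:split}, and~\ref{lm:pieces} therefore give
\[h(d, g) \leq h(X) = h(R) = \begin{cases}
0 & \text{if \(e = 3\),} \\
\epsilon & \text{if \(e = 4\).}
\end{cases}\]
In every case \(d + g \equiv e\) mod \(2\), so this is the upper bound in \eqref{value}.

It remains to see which pairs occur. Put \(s = d - g\), so that the Brill--Noether
inequality reads \(g \geq 12 - 4s\).
\begin{itemize}
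\item Row~A gives all pairs with \(s \in \{5, 6\}\). Operation~(i) then gives all pairs
with \(s \geq 7\).
\item Row~B gives all pairs with \(s \in \{3, 4\}\), except \((4, 1)\), \((5, 2)\),
\((5, 1)\), and \((6, 2)\).
\item Row~C gives all pairs with \(s = 2\), except \((6, 4)\), \((7, 5)\), and \((8, 6)\).
\item Rows~D and~E give all pairs with \(s \in \{1, 0\}\). Operation~(ii) lowers \(s\)
by \(2\) and raises \(g\) by \(8\), so it then gives all pairs with \(s < 0\).
\end{itemize}

\section{Upper Bounds in the Remaining Seven Cases} \label{sec:seven}

For each remaining pair we give a nondegenerate configuration \(X\) built as in
Lemma~\ref{lm:attach}. By Lemma~\ref{lm:smooth}, it is enough to bound \(h(X)\).

\subsection{\boldmath \((d, g) \in \{(5, 2), (6, 2)\}\)}
Let \(B\) be a smooth conic in the first case and a twisted cubic in the second, and
let \(p, q \in B\) be distinct. A general plane containing \(\langle p, q \rangle\) is
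transverse to \(B\) at \(p\) and \(q\). Let \(B'\) be a general conic through \(p\) and \(q\) in
this plane. Then \(X = B \cup \langle p, q \rangle \cup B'\) is a configuration of genus
\(2\) without nodes. By Lemmas~\ref{lm:split} and~\ref{lm:pieces}, \(h(X)\) is the number
of conics in \(X\), which is \(2\) and \(1\) respectively.

\subsection{\boldmath \((d, g) \in \{(4, 1), (6, 4), (7, 5), (8, 6)\}\)}
In the first case, let \(X\) be a quadrilateral of lines on \(Q\).
In the other three, with notation as in Section~\ref{sec:construction}, let \(X\) be
\[Y, \qquad Y \cup \langle x_1, y_1 \rangle, \qquad
Y \cup \langle x_1, y_1 \rangle \cup \langle x_2, y_2 \rangle.\]
These are configurations by the proof of Lemma~\ref{lm:position}.
Separating the branches at the triple points detaches the chords, and leaves a
connected nodal curve \(W\) mapping to \(Q\), of genus \(1\), \(4\), \(2\), and \(0\)
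respectively. By Lemma~\ref{lm:split}, \(h(X) = h^0(N_W(-2))\).
The surjection from \(N_W\) to the pullback of \(N_Q = \oo_Q(2)\) gives an exact sequence
\[0 \to K_W \to N_W(-2) \to \oo_W \to 0.\]
So \(h(X) \leq h^0(K_W) + 1\), which is \(2\), \(5\), \(3\), and \(1\) respectively.

\subsection{\boldmath \((d, g) = (5, 1)\)}
Here \(X\) is a pentagon. Choose linear forms \(\ell_i\), indexed by
\(i \in \mathbb{Z}/5\), whose only linear relation is \(\sum \ell_i = 0\). Let \(X\) be the
union of the lines \(L_i = \{\ell_i = \ell_{i+1} = 0\}\). This is a cycle of rational
curves, so \(K_X \simeq \oo_X\), and \(h(X) = h^0(N_X^\vee(2))\) by \eqref{dual}.

Put \(q_i = \ell_{i-1} \ell_{i+1}\). The quadrics \(q_i\) and \(q_{i+1}\) cut out
\(L_{i-1} \cup L_i \cup L_{i+1}\) together with a line disjoint from \(L_i\).
They therefore form a frame of \(N_X^\vee(2)|_{L_i}\), and a section over \(L_i\) has the
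form \(a_i q_i + b_i q_{i+1}\) with \(a_i, b_i \in k\).
Near the node \(L_{i-1} \cap L_i\), the form \(\ell_i\) vanishes on \(X\), and at the node
we have \(\ell_{i-2} = -\ell_{i+2}\). So \(q_{i-1} = -q_{i+1}\) in the fiber of
\(N_X^\vee(2)\) there, and the sections over \(L_{i-1}\) and \(L_i\) agree exactly when
\[(a_i, b_i) = J(a_{i-1}, b_{i-1}), \qquad \text{where } J(a, b) = (b, -a).\]
Global sections thus correspond to fixed vectors of \(J^5 = J\), that is, to solutions of
\(a = b = -a\). Hence \(h(X) = \epsilon\).

\medskip

The upper bounds of Sections~\ref{sec:main} and~\ref{sec:seven} agree with the lower
bounds of Sections~\ref{sec:parity} and~\ref{sec:six}. This proves
Theorem~\ref{thm:main}. \qed

\end{document}
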